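\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\ZZ}{\mathbb Z}

\title[The dominance complex of $P_n\times P_3$]
{Dominance complexes, Alexander duals and a short proof
for the grid $P_n\times P_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsushita and Wakatsuki identified the Alexander dual of the dominance
complex $\D(G)$, and computed the homology of $\D(P_n\times P_3)$ from the
homotopy type of the independence complex of $P_n\times P_3\times P_2$.
We give a short proof of this computation. A single explicit filtration
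replaces their simultaneous induction and their recurrences. Each step adds
two spheres or leaves the homotopy type unchanged, and the answer comes out
as one formula valid for all $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the first result}
Let $G$ be a finite simple graph. The complements of its dominating sets form
the \emph{dominance complex} $\D(G)$ of Ehrenborg and Hetyei \cite{EH}. The
sets of vertices with a common neighbor form the \emph{neighborhood complex}
$\N(G)$ of Lov\'asz \cite{Lovasz}, and the independent sets form the
\emph{independence complex} $\I(G)$.

The paper \cite{MW} of Matsushita and Wakatsuki has two principal results.
The first concerns the combinatorial Alexander dual of $\D(G)$.

\begin{theorem}[{\cite[Theorem 1.1]{MW}}]\label{thm dual}
If $\overline G$ is the complement of $G$, then
$\D(G)^\vee=\N(\overline G)$.
\end{theorem}

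This follows from the definitions in one sentence. We include that sentence,
but claim no simplification of it. The difficulty in \cite{MW} lies in the
second result, and that is the proof we simplify.

\subsection{The grid $P_n\times P_3$}
Let $P_n$ be the path with $n\ge1$ vertices, and let $\times$ denote the
cartesian product. For integers $q$ with $0\le q\le n/3$, put
\[
d_q=\Big\lceil\frac{3n-q}{2}\Big\rceil-1 .
\]
Let $\mu_0$ be $3$ if $n$ is even and $1$ if $n$ is odd. For $q\ge1$, let
$\mu_q$ be $4$ if $n-3q$ is positive and even, and $2$ otherwise.

\begin{theorem}[{\cite[Theorems 6.13 and 6.14]{MW}}]\label{thm grid}
For every $n\ge1$,
\[
\I(P_n\times P_3\times P_2)\simeq
\bigvee_{q=0}^{\lfloor n/3\rfloor}\ \bigvee_{\mu_q}S^{d_q},
\qquad
\tilde H_i\big(\D(P_n\times P_3);\ZZ\big)\cong
\bigoplus_{q\,:\,d_q=3n-2-i}\ZZ^{\mu_q}.
\]
\end{theorem}

In \cite{MW} each assertion is a list of six formulas, one for each residue
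of $n$ modulo $6$. Remark \ref{rem table} recovers these lists.

\subsection{Method of proof}
The proof in \cite{MW}, the only earlier one we know, uses four families
$X_n,Y_n,A_n,B_n$ of subgraphs. The first two are easy to handle. The other
two are treated by a simultaneous induction on four statements, divided by
parity. The resulting recurrence is solved modulo $6$ from the initial values
for $A_1,\dots,A_6$, and a further splitting argument returns to the whole
graph.

We fix one sequence of vertices in the middle row of the grid, and filter the
independent sets by the length of the initial segment that they contain.
Removing such a segment and its neighbors cuts the graph into blocks of three
columns, each governed by two pendant edges. Hence every step of the
filtration can be read off directly. The spheres arrive in order of
non-increasing dimension, so they form a wedge. The families $A_n$ and $B_n$,
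their initial values and their recurrences do not occur: Proposition
\ref{prop link} and this observation replace the nine statements 6.4--6.12 of
\cite{MW}.

Several ingredients come from \cite{MW}. We keep the graphs $X_n$ and $Y_n$,
our sequence consists of the vertices that their recursion visits when it is
unwound, and they also use symmetry and dimensions to obtain
null-homotopies. Sorting independent sets by testing successive vertices is a
standard device; see the matching trees of \cite{BLN}. No result of \cite{MW}
is assumed.

\subsection{Organization}
Section 2 fixes notation and records two standard lemmas. Section 3 proves
Theorem \ref{thm dual} and the known passage to independence complexes.
Section 4 proves Theorem \ref{thm grid}.

\section{Preliminaries}

\subsection{Graphs}
We write $N(v)$ for the set of neighbors of $v$, and put
$N[v]=N(v)\cup\{v\}$ and $N[F]=\bigcup_{v\in F}N[v]$. A subscript indicates
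the graph when necessary. A set of vertices is \emph{dominating} if it meets
every $N[v]$. The graph $H-S$ is obtained from $H$ by deleting the vertices
in $S$.

As in \cite{Matsushita}, the graph $G^{\bowtie}$ has two vertices $v^+,v^-$
for each vertex $v$ of $G$, and its edges are the pairs $v^+w^-$ with
$w\in N_G[v]$. Reversing all signs is an automorphism of $G^{\bowtie}$. If
$G$ is bipartite, then reversing the signs on one color class of $G$ turns
$G^{\bowtie}$ into $G\times P_2$.

\subsection{Combinatorial Alexander dual}
For a simplicial complex $K$ on a ground set $V$, put
$K^\vee=\{\sigma\subset V\mid V\setminus\sigma\notin K\}$. Combinatorial
Alexander duality \cite{BT} is the isomorphism
\begin{equation}\label{eq alexander}
\tilde H_i(K;\ZZ)\cong\tilde H^{|V|-i-3}(K^\vee;\ZZ).
\end{equation}

\subsection{Some topological facts}
We denote suspension by $\Sigma$, join by $*$, and the full simplex on $F$ by
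$\Delta^F$. The complex $\{\emptyset\}$ is regarded as $S^{-1}$. If a graph
has an isolated vertex, its independence complex is a cone, hence
contractible.

\begin{lemma}\label{lem glue}
Let $K=A\cup B$ be a union of non-empty subcomplexes. If $B$ is contractible
and $A\cap B\hookrightarrow A$ is null-homotopic, then
$K\simeq A\vee\Sigma(A\cap B)$. In particular, $K\simeq\Sigma(A\cap B)$ if
$A$ and $B$ are both contractible.
\end{lemma}

\begin{proof}
This is clear if $A$ and $B$ are disjoint. Otherwise
$K\simeq K/B=A/(A\cap B)\simeq A\vee\Sigma(A\cap B)$, by
\cite[Proposition 0.17 and Example 0.14]{Hatcher}.
\end{proof}

An edge $uw$ is \emph{bisimplicial} \cite{GG} if every vertex of $N(u)$ is
adjacent to every vertex of $N(w)$. A pendant edge, that is, one with
$N(u)=\{w\}$, is an example. To \emph{eliminate} a bisimplicial edge $uw$ is
to delete $N(u)\cup N(w)$, a set that includes $u$ and $w$. The next lemma is
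a consequence of Engstr\"om's fold lemma \cite[Lemma 3.2]{Engstrom}; the
direct proof follows Barmak's argument for pendant edges \cite{Barmak}.

\begin{lemma}\label{lem elim}
If $H'$ arises from $H$ by eliminating a bisimplicial edge $uw$, then
$\I(H)\simeq\Sigma\I(H')$.
\end{lemma}

\begin{proof}
No independent set meets both $N(u)$ and $N(w)$. So $\I(H)$ is the union of
the cones $\I(H-N(u))$ and $\I(H-N(w))$, which intersect in $\I(H')$. Apply
Lemma \ref{lem glue}.
\end{proof}

\section{Proof of Theorem \ref{thm dual}}

\begin{proof}[Proof of Theorem \ref{thm dual}]
A set lies in $\D(G)^\vee$ exactly when it is not dominating, that is, when
it is contained in $V(G)\setminus N_G[v]=N_{\overline G}(v)$ for some $v$.
\end{proof}

This is the argument of \cite{MW}, where the description of the
non-dominating sets is credited to \cite{BCS}. The following statement is
\cite[Corollary 4]{Matsushita}, a case of a result of Nagel and Reiner
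\cite{NR}. We prove it by the method of \cite{Barmak}.

\begin{proposition}\label{prop bowtie}
For a non-empty graph $G$, we have
$\I(G^{\bowtie})\simeq\Sigma(\D(G)^\vee)$.
\end{proposition}

\begin{proof}
In an independence complex, the union of the closed stars of the vertices of
a non-empty face is contractible \cite[Lemma 3.2]{Barmak}, since every
intersection of these stars is a cone. Let $A$ be this union for the face of
all minus vertices, and let $B$ be the simplex on all plus vertices. Then
$\I(G^{\bowtie})=A\cup B$. The plus copy of $\sigma\subset V(G)$ lies in $A$
exactly when $\sigma$ misses some $N_G[v]$. Hence $A\cap B\cong\D(G)^\vee$,
and Lemma \ref{lem glue} applies.
\end{proof}

\section{The dominance complex of $P_n\times P_3$}

Let $a_i,b_i,c_i$ be the vertices in column $i$ of $P_n\times P_3$, with
$b_i$ in the middle. We work with
\[
\Gamma_n=(P_n\times P_3)^{\bowtie}\cong P_n\times P_3\times P_2 .
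\]
Its neighborhoods are
\[
N(a_i^\pm)=\{a_{i-1}^\mp,a_i^\mp,a_{i+1}^\mp,b_i^\mp\},\qquad
N(b_i^\pm)=\{b_{i-1}^\mp,b_i^\mp,b_{i+1}^\mp,a_i^\mp,c_i^\mp\},
\]
and row $c$ behaves like row $a$. Here and below, a vertex whose index is out
of range is to be ignored.

\subsection{Homotopy types of $\I(X_\ell)$ and $\I(Y_\ell)$}
For $\ell\ge1$ put
\[
X_\ell=\Gamma_\ell-\{a_1^+,b_1^+,c_1^+\},\qquad
Y_\ell=\Gamma_\ell-\{b_1^+,b_1^-\},
\]
and let $X_0$ and $Y_0$ be the empty graph.

\begin{lemma}[{\cite[Lemmas 6.2 and 6.3]{MW}}]\label{lem tail}
We have $\I(Y_\ell)\simeq S^{\lceil3\ell/2\rceil-1}$. The same formula holds
for $\I(X_\ell)$ if $\ell$ is even, and $\I(X_\ell)$ is contractible if
$\ell$ is odd.
\end{lemma}

\begin{proof}
This is clear for $\ell\le1$, as $X_1$ has no edges and $Y_1$ is two disjoint
edges. For $\ell\ge2$, by Lemma \ref{lem elim} it suffices to lower $\ell$ by
two with three eliminations.

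In $X_\ell$, eliminate the pendant edges $a_1^-a_2^+$, $b_1^-b_2^+$ and
$c_1^-c_2^+$. This deletes the first two columns and the minus vertices of
the third, leaving $X_{\ell-2}$ with its signs reversed.

In $Y_\ell$ we have $N(a_1^\pm)=\{a_1^\mp,a_2^\mp\}$. So $a_1^+a_1^-$ is
bisimplicial, and eliminating it deletes $a_1^\pm,a_2^\pm$. Do the same in
row $c$. Now $N(b_2^\pm)=\{b_2^\mp,b_3^\mp\}$, and eliminating $b_2^+b_2^-$
leaves $Y_{\ell-2}$.
\end{proof}

\subsection{Homotopy types of $\I(H_j)$}
Fix $n\ge1$. List the vertices $b_i$ with $i\not\equiv2\pmod3$ from left to
right:
\[
(v_1,v_2,\dots,v_s)=(b_1,b_3,b_4,b_6,b_7,\dots).
\]
Thus $v_{2q}=b_{3q}$ and $v_{2q+1}=b_{3q+1}$. For $1\le j\le s$ put
\[
F_j^+=\{v_1^+,\dots,v_j^+\},\qquad F_j^-=\{v_1^-,\dots,v_j^-\},\qquad
H_j=\Gamma_n-N[F_j^+]-\{v_{j+1}^+\},
\]
where the last deletion is omitted if $j=s$.

\begin{proposition}\label{prop link}
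Let $1\le j\le s$ and $q=\lfloor j/2\rfloor$. If $j$ and $n-3q$ are both odd,
then $\I(H_j)$ is contractible. Otherwise $\I(H_j)\simeq S^{d_q-j}$.
\end{proposition}

\begin{proof}
Divide the columns into blocks $i,i+1,i+2$ with $i\equiv1\pmod3$; the last
block may be incomplete. The following arrays show which signs are present in
$H_j$. The left one describes each of the first $q$ blocks, where
$b_i^+,b_{i+2}^+\in F_j^+$. If $j$ is odd, the right one describes the next
block, where $b_i=v_j$ and $b_{i+2}=v_{j+1}$.
\[
\begin{array}{c|ccc}
 & i & i+1 & i+2\\ \hline
a & + & \pm & +\\
b & \cdot & + & \cdot\\
c & + & \pm & +
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
 & i & i+1 & i+2\\ \hline
a & + & \pm & \pm\\
b & \cdot & + & -\\
c & + & \pm & \pm
\end{array}
\]
For each of these blocks, columns $i-1$ and $i$ contain no minus vertex. If
$i=n$, which means $j=2q+1$ and $n-3q=1$, then $a_n^+$ is isolated and we are
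done. Otherwise $a_i^+a_{i+1}^-$ and $c_i^+c_{i+1}^-$ are pendant edges.
Eliminating them deletes $a_{i+1}^-$, $c_{i+1}^-$, all plus vertices of the
block, and nothing else. Do this in each of these blocks. Those of the left
type disappear, and one of the right type retains only the minus vertices of
its third column.

If $j=2q$, the only vertices missing beyond column $3q$ are
$b_{3q+1}^-\in N(v_j^+)$ and $b_{3q+1}^+=v_{j+1}^+$, so $Y_{n-3q}$ remains.
If $j=2q+1$, nothing is missing beyond column $3q+3$, so $X_{n-3q-2}$
remains. Lemma \ref{lem elim} gives, respectively,
\[
\I(H_{2q})\simeq\Sigma^{2q}\I(Y_{n-3q}),\qquad
\I(H_{2q+1})\simeq\Sigma^{2q+2}\I(X_{n-3q-2}).
\]
Since $d_q=4q+\lceil3(n-3q)/2\rceil-1$, the claim follows from Lemma
\ref{lem tail}.
\end{proof}

\subsection{Homotopy type of $\I(\Gamma_n)$ and homology of
$\D(P_n\times P_3)$}
It remains to attach the pieces in order.

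\begin{proof}[Proof of Theorem \ref{thm grid}]
For $0\le j<s$, let $K_j$ consist of the independent sets of $\Gamma_n$ that
contain neither $F_{j+1}^+$ nor $F_{j+1}^-$, and put $K_s=\I(\Gamma_n)$. Then
\[
S^{d_0}\simeq\I(Y_n)=K_0\subset K_1\subset\dots\subset K_s=\I(\Gamma_n).
\]
Let $1\le j\le s$. A face containing $F_j^+$ avoids $v_1^-$, which is
adjacent to $v_1^+$. Hence the faces of $K_j$ containing $F_j^+$ are exactly
the sets $F_j^+\cup\tau$ with $\tau\in\I(H_j)$. It follows that
\[
K_j=K_{j-1}\cup C^+\cup C^-,
\]
where $C^+$ is the cone $\Delta^{F_j^+}*\I(H_j)$ and $C^-$ is its image under
sign reversal. Since $C^+$ avoids $v_1^-$ and $C^-$ avoids $v_1^+$, we have
$C^+\cap C^-\subset K_0$ and
\[
C^-\cap K_{j-1}\cong C^+\cap K_{j-1}
=\partial\Delta^{F_j^+}*\I(H_j)\cong\Sigma^{j-1}\I(H_j).
\]

Put $q=\lfloor j/2\rfloor$. By Proposition \ref{prop link}, this intersection
is contractible or homotopy equivalent to $S^{d_q-1}$. Suppose inductively
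that $K_{j-1}$ is homotopy equivalent to a wedge of spheres of dimension at
least $d_q$. Then both inclusions $C^\pm\cap K_{j-1}\hookrightarrow K_{j-1}$
are null-homotopic, and two applications of Lemma \ref{lem glue} give
\[
K_j\simeq
\begin{cases}
K_{j-1} & \text{if $j$ and $n-3q$ are both odd},\\
K_{j-1}\vee S^{d_q}\vee S^{d_q} & \text{otherwise}.
\end{cases}
\]
Since $d_0\ge d_1\ge\cdots$, the induction continues.

Thus $K_0$ supplies one sphere $S^{d_0}$. For $1\le q\le n/3$, step $2q$
supplies two spheres $S^{d_q}$. For $q\ge0$, step $2q+1$ supplies two more
exactly when $n-3q$ is positive and even. This makes $\mu_q$ spheres for each
$q$, which proves the first formula.

The second formula follows, because \eqref{eq alexander} and Proposition
\ref{prop bowtie} give
\[
\tilde H_i\big(\D(P_n\times P_3);\ZZ\big)\cong
\tilde H^{3n-2-i}\big(\I(\Gamma_n);\ZZ\big).\qedhere
\]
\end{proof}

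\begin{remark}\label{rem table}
To compare with \cite{MW}, collect the spheres of equal dimension. We have
$d_{q+1}=d_q$ if $n-3q$ is even, and $d_{q+1}=d_q-1$ otherwise. For
$n=1,2,4$ the wedge is $S^1$, $\bigvee_3S^2$, $\bigvee_5S^5$, respectively.
For all other $n$, the extreme dimensions are as in the table, and each
dimension strictly between them carries $4+2=6$ spheres.
\[
\begin{array}{c|cc|cc}
n & \text{highest dimension} & \text{spheres}
  & \text{lowest dimension} & \text{spheres}\\ \hline
6m   & 9m-1 & 5 & 8m-1 & 2\\
6m+1 & 9m+1 & 1 & 8m+1 & 6\\
6m+2 & 9m+2 & 5 & 8m+2 & 4\\
6m+3 & 9m+4 & 1 & 8m+3 & 2\\
6m+4 & 9m+5 & 5 & 8m+5 & 6\\
6m+5 & 9m+7 & 1 & 8m+6 & 4
\end{array}
\]
This is \cite[Theorem 6.13]{MW}. Replacing each dimension $d$ by $3n-2-d$
gives \cite[Theorem 6.14]{MW}.
\end{remark}

\begin{remark}
The proof also applies when $P_3$ is replaced by the star $K_{1,r}$ with
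$r\ge1$, so that there are $r$ outer rows. Lemma \ref{lem tail} then uses
$r+1$ eliminations for every two columns, $Y_1$ consists of $r$ edges, and
Proposition \ref{prop link} uses $r$ eliminations per block. Hence
$\I(P_n\times K_{1,r}\times P_2)$ is homotopy equivalent to a wedge of
spheres with the same multiplicities $\mu_q$, in the dimensions
$d_q=n-1+(r-1)\lceil(n-q)/2\rceil$.
\end{remark}

\end{document}
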